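# Generalized Schrödinger problem for Rényi entropies: a Li–Yau inequality, smoothness, and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentil, Léonard and Ripani associated with any functional on the Wasserstein space an action minimization problem, which for the usual entropy is the Schrödinger problem. They derived its Newton equation formally and conjectured that the minimizers are smooth. We examine this conjecture for the Rényi entropy of order $p$ on a closed $n$-dimensional manifold with nonnegative Ricci curvature.

The conjecture holds for $1-1/n<p<1$: every minimizer, between arbitrary probability measures, is smooth and positive at all intermediate times. The proof rests on a Li–Yau inequality for two potentials evolving in opposite time directions. The conjecture fails for every $p>1$, even between smooth positive densities on the circle. For $n\ge3$ the threshold $1-1/n$ cannot be lowered.

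**Key words:** Schrödinger problem, Rényi entropy, Newton equation, Li–Yau inequality, fast diffusion, porous medium equation.

## 1 Introduction

The Newton equation
$$\ddot\mu_t=\frac{\varepsilon^2}{2}\operatorname{grad}_{\mu_t}|\operatorname{grad}\mathcal F|^2\tag{1}$$
describes, in Otto calculus, the paths of probability measures with prescribed endpoints which minimize
$$\mathcal A(\mu)=\int_0^1\Big(\frac12|\dot\mu_t|^2+\frac{\varepsilon^2}{2}|\operatorname{grad}_{\mu_t}\mathcal F|^2\Big)dt .$$
These $\varepsilon\mathcal F$-interpolations were introduced by Gentil, Léonard and Ripani [GLR]. For the usual entropy they are products of two solutions of the heat equation [Le], and (1) is a theorem of Conforti [Co]. For other functionals, the theory of [GLR] is heuristic and ends with the conjecture that the interpolations are smooth. Its main example is the Rényi entropy
$$\mathcal R_p(\mu)=\frac1{p-1}\int\mu^p\,d\mathrm{vol},$$
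for which solving (1) is left open whenever $p\neq1$.

Let $N$ be a closed $n$-dimensional manifold with $\mathrm{Ric}\ge0$, and write $\dot\mu_t=\nabla\Phi_t$. Our results are the following.

- **Smoothness** (Theorem 8). If $1-1/n<p<1$, every $\varepsilon\mathcal R_p$-interpolation is smooth and positive on $(0,1)\times N$ and solves (1). No assumption is made on the endpoints, and the interior estimates do not depend on them.
- **Li–Yau inequality** (Theorem 8). In the same range,
$$|\Delta\Phi_t|+\frac{\varepsilon p}{1-p}\,\Delta\mu_t^{p-1}\le\frac{n}{1-n(1-p)}\cdot\frac1{t(1-t)}.\tag{2}$$
- **Failure for $p>1$** (Theorem 9). For every $p>1$ and every small $\varepsilon$, there is a smooth positive density on the circle which is joined to itself by no smooth positive interpolation.
- **Failure below the threshold** (Proposition 11). If $1/2<p<1-1/n$, interpolations may remain singular measures.

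*Earlier work.* Monsaingeon, Tamanini and Vorotnikov [MTV] proved that minimizers exist in a metric setting. Porretta [Po] studied regularity when optimal transport is penalized by a function of the density, rather than by a Fisher information. We know of no published regularity result for $\varepsilon\mathcal R_p$-interpolations with $p\ne1$.

Our starting point, the splitting of (1) into a forward and a backward equation, is known. It is the time reversal symmetry of macroscopic fluctuation theory [BDGJL], and it appears formally for generalized Schrödinger problems in [LL, CCT]. The models for (2) are the estimates of Li–Yau [LY] and Aronson–Bénilan [AB], which concern a single evolution. Gigli and Tamanini [GT] applied the former to entropic interpolations, where the two equations decouple.

For $p<1$ the equations share a diffusion coefficient which may vanish or blow up, and the action is not convex. Neither potential can be estimated alone. The main observation is that the larger of their two Laplacians obeys a maximum principle when $p>1-1/n$.

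Section 2 contains the explicit computations. Section 3 proves the a priori estimates, and Section 4 transfers them to all minimizers. The counterexamples are in Section 5.

## 2 Warm up in $\mathbf R^n$

### 2.1 Two potentials

The computations of this subsection hold on any manifold. Let $\mathcal F(\mu)=\int f(\mu)$ with $f''>0$, and define the pressure $P$ by $P'(r)=rf''(r)$. A smooth positive path with $\partial_t\mu+\nabla\cdot(\mu\nabla\Phi)=0$ has action
$$\mathcal A(\mu)=\frac12\iint\big(|\nabla\Phi|^2+\varepsilon^2|\nabla f'(\mu)|^2\big)\mu .\tag{3}$$
Set
$$w=-2\varepsilon f'(\mu),\qquad a=\varepsilon P'(\mu),\qquad u=\frac w2+\Phi,\qquad v=\frac w2-\Phi .$$

**Lemma 1 (Splitting of Newton equation).** *A smooth positive path is a critical point of $\mathcal A+\iint V\mu$ if and only if, after adding a function of time to $\Phi$,*
$$\partial_tu=a\Delta u-\tfrac12|\nabla u|^2+V,\qquad-\partial_tv=a\Delta v-\tfrac12|\nabla v|^2+V.\tag{4}$$

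*Proof.* Since $\mu\nabla w=-2a\nabla\mu$, the continuity equation and the Euler–Lagrange equation read
$$\partial_tw+\nabla w\cdot\nabla\Phi=2a\Delta\Phi,\qquad\partial_t\Phi+\tfrac12|\nabla\Phi|^2=\tfrac12a\Delta w-\tfrac18|\nabla w|^2+V .$$
Add and subtract half of the first equation from the second. ∎

For $V=0$, system (4) is (1). For the Rényi entropy,
$$w=\frac{2\varepsilon p}{1-p}\mu^{p-1},\qquad a=\kappa(u+v),\qquad\kappa:=\frac{1-p}2 .$$

### 2.2 Quadratic potentials

Suppose that $u,v$ are radial quadratic polynomials on $\mathbf R^n$, with Laplacians $\alpha(t),\beta(t)$. Then (4) with $V=0$ gives
$$\alpha'=\kappa\alpha(\alpha+\beta)-\frac{\alpha^2}n,\qquad-\beta'=\kappa\beta(\alpha+\beta)-\frac{\beta^2}n .$$
If $\kappa\ge0$, $\alpha\ge0$ and $\alpha\ge\beta$, then $\alpha'\le-(1/n-2\kappa)\alpha^2$. The same holds for $\beta$ in reversed time. So the larger Laplacian is damped when $2\kappa<1/n$, that is when $p>1-1/n$.

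### 2.3 Barenblatt profiles on the line

Here $p>1$ and $n=1$. Let $B_\sigma=(c_1-c_2x^2)_+^{1/(p-1)}$ be the Barenblatt probability density with second moment $\sigma^2$. Put
$$I(\mu)=\Big(\frac{p}{p-1/2}\Big)^2\int\big|(\mu^{p-1/2})_x\big|^2=\int\frac{|(\mu^p)_x|^2}\mu .$$
By scaling, $I(B_\sigma)=c_p\sigma^{-2p}$. The next inequality is a case of the generalized Cramér–Rao inequality [LYZ].

**Lemma 2 (Minimal Fisher information).** *If a probability density $\mu$ has second moment at most $\sigma^2$, then $I(\mu)\ge c_p\sigma^{-2p}$, with equality only for $\mu=B_\sigma$.*

*Proof.* Integration by parts and the Cauchy–Schwarz inequality give $(\int\mu^p)^2\le\sigma^2I(\mu)$, with equality for $B_\sigma$. By strict convexity, for $\mu\ne B_\sigma$,
$$\int(\mu^p-B_\sigma^p)>p\int B_\sigma^{p-1}(\mu-B_\sigma)\ge p\int(c_1-c_2x^2)(\mu-B_\sigma)\ge0.\qquad∎$$

## 3 The Li–Yau inequality

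### 3.1 The setting

The manifold $N$ is closed and connected, $\mathrm{Ric}\ge0$, and its volume is normalized to one. We extend $\mathcal R_p$ to $\mathcal P(N)$ by lower semicontinuity. For $p<1$ this amounts to ignoring singular parts, and $\mathcal R_p$ is bounded.

**Definition 3 (Interpolations).** *For an absolutely continuous path in $(\mathcal P(N),W_2)$, the action $\mathcal A$ is defined with the metric speed in place of $|\dot\mu_t|$, and the metric slope of $\mathcal R_p$ in place of $|\operatorname{grad}\mathcal R_p|$. An $\varepsilon\mathcal R_p$-interpolation is a minimizer of $\mathcal A$ with prescribed endpoints.*

On smooth positive paths this action is (3). We use two known facts, valid for $p>1-1/n$.

- The equation $\partial_r\mu=\Delta\mu^p$, on smooth positive densities, extends to an $\mathrm{EVI}_0$ gradient flow $(\mathsf S_r)$ of $\mathcal R_p$ on $\mathcal P(N)$ [OW, DS]. In particular $\mathsf S_r$ contracts $W_2$ and decreases both $\mathcal R_p$ and its slope.
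- Any two measures with finite $\mathcal R_p$ are joined by an interpolation with finite action [MTV].

A function on $[0,1]\times N$ is called *regular* if it and its first time derivative have continuous space derivatives of all orders. A regular path is a positive regular function with unit mass at each time.

**Lemma 4 (Parabolic regularity).** *Assume that*
$$|\partial_tu-a\Delta u|\le C_0(1+|\nabla u|^2),\qquad C_0^{-1}\le a\le C_0,\qquad|u|\le C_0 .$$

*(a) If $u\in W^{2,1}_{n+1}$, then $u$ is bounded in $C^\alpha\cap W^{2,1}_2$, for some $\alpha>0$, in terms of $C_0$.*

*(b) If $u\in C^\alpha\cap W^{2,1}_2$ and $a$ is Hölder continuous, then $u\in W_q^{2,1}$ for all $q<\infty$, with corresponding bounds.*

*The estimates hold away from the initial time, and up to it if the initial datum is bounded in $C^2$.*

*Proof.* The Hölder bound is the Krylov–Safonov estimate under quadratic growth [KS, Li]. Nirenberg's interpolation inequality [Ni] gives, for $q\ge2$,
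$$\int|\nabla u|^s\le C\Big(1+\int|\Delta u|^q\Big),\qquad s=\frac{2-\alpha}{1-\alpha}\,q>2q,$$
where $C$ depends on $\|u\|_{C^\alpha}$.

For (a), multiply the equation by $\Delta u$ and absorb $\iint|\nabla u|^4$ by the case $q=2$. For (b), alternate this inequality with the linear $L^q$ theory. Each step multiplies $q$ by $(2-\alpha)/(2-2\alpha)>1$. Time cutoffs give the local statements. ∎

Until the end of Section 4 we assume $1-1/n<p<1$, that is $0<2\kappa<1/n$.

### 3.2 Truncated entropies

We shall approximate $a=\kappa w$ by a coefficient bounded above and below. Such a coefficient is not concave in $w$, which creates a term of the wrong sign. We compensate by truncating slowly and introducing a weight.

Fix $\gamma>0$ with $2\kappa+2\gamma<1/n$ and $4\gamma n\le1$, and put $\eta=\frac\gamma2(\frac12-\kappa-\gamma)>0$. For small $\delta$, choose $\chi\in C_c^\infty(0,\infty)$ such that

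- $0\le\chi\le1$ and $\chi=1$ on $[\kappa\delta,\kappa/\delta]$;
- $\chi$ is nonincreasing on $[\kappa\delta,\infty)$;
- $s\chi'(s)\le\eta/\kappa^2$ for all $s$.

Let $A:\mathbf R\to(0,\infty)$ solve $A'=\kappa\chi(A)$ with $A(1)=\kappa$. It lies between two positive constants, equals $\kappa w$ on $[\delta,1/\delta]$, and satisfies
$$0\le A'\le\kappa,\qquad AA''\le\eta,\qquad A''\le0\ \text{ on }[\delta,\infty).\tag{5}$$

Let $R$ solve $R'=-R/(2A)$ and coincide on $[\delta,1/\delta]$ with the Rényi density as a function of $w$. It is a decreasing diffeomorphism from $\mathbf R$ onto $(0,\infty)$. Define $f_\delta$ by $2\varepsilon f_\delta'=-R^{-1}$ and $f_\delta(1)=1/(p-1)$, and let $P_\delta,\mathcal F_\delta,\mathcal A_\delta$ be the associated objects. In the notation of Section 2.1, $\mu=R(w)$ and $a=A(w)$.

Since $d\log a/d\log\mu=-2A'\in[p-1,0]$, we have
$$c(1+\mu)^{-2\kappa}\le a\le C(1+w_+),\qquad\mathcal F_\delta\ge\mathcal R_p-o(1)\quad(\delta\to0),\tag{6}$$
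with constants independent of $\delta$. For the last inequality, $f_\delta(r)$ equals $r^p/(p-1)$ on an interval $[r_-,r_+]$ exhausting $(0,\infty)$. It is larger beyond $r_+$, and smaller by at most $r_-^p$ below $r_-$.

### 3.3 A priori estimates

**Lemma 5 (Joint maximum principle).** *Let $u,v$ be regular and solve (4), with $a=A(w)>0$, $w=u+v$ and $0\le A'\le\kappa$. Let $k(w)$ satisfy $k'=g/A$, where $-\gamma\le g\le0$ and*
$$D:=A''-g'+\frac gA\Big(g+\frac12-A'\Big)\le0 .$$
*Put $q=\max(\Delta u,\Delta v)$. At a positive interior maximum of $\vartheta(t)e^{k(w)}q$, with $\vartheta>0$,*
$$\Big(\frac1n-2\kappa-2\gamma\Big)q\le\frac{|\vartheta'|}\vartheta+\frac{|\Delta V|}q .$$

*Proof.* By time reversal we may assume that $q=\Delta u\ge\tilde q:=\Delta v$ at the maximum point. From now on $q$ denotes the function $\Delta u$.

Let $L=\partial_t-a\Delta+\nabla u\cdot\nabla$. By (4), Bochner's formula and $\mathrm{Ric}\ge0$,
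$$Lq\le2A'\nabla w\cdot\nabla q+q\big(A'(q+\tilde q)+A''|\nabla w|^2\big)-\frac{q^2}n+\Delta V,$$
$$Lw=-2A\tilde q+\tfrac12|\nabla w|^2 .$$
At the maximum, $\nabla q=-qk'\nabla w$ and
$$0\le L\log(\vartheta e^kq)=\frac{\vartheta'}\vartheta+\frac{Lq}q+A\frac{|\nabla q|^2}{q^2}+k'Lw-Ak''|\nabla w|^2 .$$
Substituting, and using $Ak''=g'-gA'/A$, we find
$$0\le\frac{\vartheta'}\vartheta+\frac{\Delta V}q+\Big(A'-\frac1n\Big)q+(A'-2g)\tilde q+D|\nabla w|^2 .$$
We conclude with $D\le0$, $\tilde q\le q$ and $0\le A'-2g\le\kappa+2\gamma$. ∎

From now on $\theta(t)=t(1-t)$.

**Proposition 6 (Universal bounds).** *Let $A,R$ be as in Section 3.2. Let $u,v$ be regular solutions of (4) with $a=A(u+v)$, such that $\mu=R(u+v)$ has unit mass. Then*
$$\Delta u,\ \Delta v\le C\theta^{-2},\qquad\mu\le C\theta^{-2n},\qquad w_++\operatorname{osc}u_t+\operatorname{osc}v_t\le C\theta^{-2},$$
*where $C$ depends only on $N,p,\varepsilon$ and $\sup(|V|+|\Delta V|)$.*

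*On each compact time interval in $(0,1)$, for $\delta$ small, $w$ therefore stays in a compact subset of $(0,\infty)$. Moreover, after replacing $(u,v)$ by $(u-c,v+c)$ for a constant $c$, all space derivatives of $u,v,\partial_tu,\partial_tv$ are bounded on that interval in terms of $N,p,\varepsilon$ and the norms $\sup_t\|V_t\|_{C^j}$.*

*Proof.* **Step 1: the Laplacian controls the density.** Suppose that $\Delta w_t\le Q$ with $Q\ge0$, and let $M=1+\max\mu_t$. Since $R''\ge0$, (6) gives
$$-\Delta\mu_t\le\frac{Q}{2a}\mu_t\le\Lambda\mu_t,\qquad\Lambda=1+CQM^{2\kappa}.$$
Hence $\mu_t\le e^{\Lambda s}e^{s\Delta}\mu_t\le Ce^{\Lambda s}s^{-n/2}$ for $s\le1$. Taking $s=1/\Lambda$ yields $M\le C(1+Q)^{n/2}M^{n\kappa}$. As $n\kappa<1/2$,
$$M\le C(1+Q)^n.\tag{7}$$

**Step 2: the Laplacian bound.** Apply Lemma 5 with $\vartheta=\theta^2$ and $e^k=(1+\mu)^{2\gamma}$. Then $g=-\gamma\mu/(1+\mu)$, which is nondecreasing in $w$.

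We check that $D\le0$. For $w\ge\delta$, each term of $D$ is nonpositive. For $w\le\delta$ we have $\mu\ge1$, so $g(g+\frac12-A')\le-\eta$, and (5) applies.

Let $Z=\max\theta^2(1+\mu)^{2\gamma}q$. If $Z>0$, the lemma gives $q\le C/\theta$ at the maximum point. Also $\Delta w\le2Z\theta^{-2}$ everywhere. By (7) and $2\gamma n\le1/2$,
$$Z\le C\theta(1+Z\theta^{-2})^{1/2}\le C(1+Z)^{1/2}.$$
Thus $Z\le C$, which proves the first two bounds.

**Step 3: the oscillation bound.** Put $W(t)=1+\max(w_t)_+$. By (6) and Step 2,
$$\partial_tu+\tfrac12|\nabla u|^2\le CW\theta^{-2}.$$
Integrating along geodesics, for $s<t$,
$$\max u_t\le\min u_s+\frac{\operatorname{diam}(N)^2}{2(t-s)}+C\int_s^tW\theta^{-2}.\tag{8}$$
The minimum principle also gives $\min u_s\le\min u_t+C(t-s)$. The same statements hold for $v$ in reversed time.

Use them over a time length $c\theta(t)^2$, with $c$ small, and put $S=\sup\theta^2W<\infty$. We get
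$$\theta^2(\operatorname{osc}u_t+\operatorname{osc}v_t)\le C/c+CcS .$$
Unit mass implies $\min w_t\le C$, so $W\le C+\operatorname{osc}u_t+\operatorname{osc}v_t$. Thus $S\le C/c+CcS$. Choosing $c$ small bounds $S$ and the oscillations.

**Step 4: higher derivatives.** Normalize $\min u_{1/2}=0$. By (8) and the minimum principle, $u$ is locally bounded in time, and so is $v=w-u$. The coefficient $a$ is locally bounded above and below.

Lemma 4(a) makes $u,v$, hence $a$, Hölder continuous. Lemma 4(b) and repeated differentiation of (4) in space give the remaining bounds. ∎

## 4 Smoothness of the interpolations

The action is not convex, so a smooth solution of (4) need not be a minimizer. We shall approximate a given minimizer by regular minimizers of penalized problems.

### 4.1 A penalized problem

For a signed measure $m$, put $\|m\|=\|e^{\Delta/2}m\|_{L^2}$. This norm metrizes weak convergence on $\mathcal P(N)$. Fix $\delta,\lambda>0$ and a path $\bar\mu$ with finite kinetic energy. On regular paths, define
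$$J(\mu)=\mathcal A_\delta(\mu)+\varepsilon\mathcal F_\delta(\mu_0)+\varepsilon\mathcal F_\delta(\mu_1)+\mathrm{Pen}(\mu),$$
$$\mathrm{Pen}(\mu)=\lambda\|\mu_0-\bar\mu_0\|^2+\lambda\|\mu_1-\bar\mu_1\|^2+\int_0^1\|\mu_t-\bar\mu_t\|^2dt .$$

**Proposition 7 (Regular penalized minimizers).** *The functional $J$ has a minimizer $\mu=R(u+v)$, where $u,v$ are regular and solve (4) with $a=A(u+v)$ and $V=2e^\Delta(\mu-\bar\mu)$.*

*Proof.* We drop the subscript $\delta$. Let $m^k$ be a minimizing sequence. Its kinetic energy is bounded, so a subsequence converges uniformly in $W_2$ to a path $\mu$. We show that $\mu$ has the required properties.

**Step 1: bounded drifts.** For a bounded measurable vector field $b$, let $\mu^b$ solve
$$\partial_t\mu^b=\varepsilon\Delta P(\mu^b)-\nabla\cdot(\mu^bb),\qquad\mu_0^b=m_0^k .$$
Since $P'$ is bounded above and below, the solution is unique, positive and Hölder continuous, with bounds depending on $k$ and $\|b\|_\infty$ [LSU]. Hence bounded weak\* convergence of $b$ implies uniform convergence of $\mu^b$. Set
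$$K(b)=\frac12\iint|b|^2\mu^b+2\varepsilon\mathcal F(m_0^k)+\mathrm{Pen}(\mu^b).$$

The field $b-\varepsilon\nabla f'(\mu^b)$ is a velocity for $\mu^b$. Expanding its square shows that $J(\mu^b)\le K(b)$ for regular $b$, with equality when $b$ is a gradient. By approximation, $K(b)\ge\inf J$ for every bounded $b$. Moreover $K(b)$ controls the kinetic energy of $\mu^b$ and $\iint|\nabla\sqrt{\mu^b}|^2$.

Choose $L_k\to\infty$ larger than the supremum of the gradient drift generating $m^k$. Let $b^k$ minimize
$$K(b)+\int_0^1\|\mu_t^b-\mu_t\|^2dt\qquad\text{under }|b|\le L_k,$$
and put $\sigma^k=\mu^{b^k}$. Comparison with $m^k$ gives $K(b^k)\to\inf J$ and, by equicontinuity, $\sigma^k\to\mu$ uniformly in $W_2$. The gradient bound upgrades this to convergence in $L^1$, and $\sqrt\mu\in L^2_tH^1_x$.

**Step 2: the adjoint equation.** Put $a^k=\varepsilon P'(\sigma^k)$ and $V^k=2e^\Delta(2\sigma^k-\bar\mu-\mu)$. Let $v^k\in\bigcap_qW_q^{2,1}$ solve
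$$-\partial_tv^k=a^k\Delta v^k+b^k\cdot\nabla v^k+\tfrac12|b^k|^2+V^k,\qquad v_1^k=2\lambda e^\Delta(\sigma_1^k-\bar\mu_1).$$

Given $|b'|\le L_k$, let $b_s=b^k+s(b'-b^k)$. Let $v^{k,s}$ solve the same problem with three changes: $b^k$ is replaced by $b_s$, $P'$ by its difference quotient between $\sigma^k$ and $\mu^{b_s}$, and $\sigma^k$ by $(\sigma^k+\mu^{b_s})/2$ in the source and terminal datum. Test the equation of $\mu^{b_s}-\sigma^k$ with $v^{k,s}$. This shows that the cost increases by exactly
$$\iint\sigma^k\,(b_s-b^k)\cdot\Big(\nabla v^{k,s}+\frac{b_s+b^k}2\Big).$$
Divide by $s$ and let $s\to0$. We find that $b^k$ is the projection of $-\nabla v^k$ onto the ball of radius $L_k$. Consequently
$$-\partial_tv^k=a^k\Delta v^k-H_k(\nabla v^k)+V^k,$$
where $0\le H_k(\xi)\le|\xi|^2/2$, with equality on the right for $|\xi|\le L_k$.

**Step 3: the limit.** By the maximum principle and Lemma 4(a), $v^k$ is bounded in $C^\alpha\cap W_2^{2,1}$. Along a subsequence, $v^k\to v$ uniformly, $\nabla v^k\to\nabla v$ in $L^2$, and $b^k\to-\nabla v$ almost everywhere. Thus $\sqrt{\sigma^k}\,b^k\rightharpoonup-\sqrt\mu\,\nabla v$ in $L^2$.

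It follows that $v$ solves the second equation of (4) almost everywhere, with $a=\varepsilon P'(\mu)$ and smooth terminal datum. Moreover
$$\partial_t\mu=\varepsilon\Delta P(\mu)+\nabla\cdot(\mu\nabla v),\tag{9}$$
$$\frac12\iint|\nabla v|^2\mu+2\varepsilon\mathcal F(\mu_0)+\mathrm{Pen}(\mu)\le\inf J.\tag{10}$$

Now repeat Steps 1–3 in reversed time, starting from the same sequence $m^k$. This gives $u\in C^\alpha\cap W_2^{2,1}$, with smooth initial datum and $\sqrt\mu\,\nabla u\in L^2$. It solves the first equation of (4) with the same $a$ and $V$, and
$$-\partial_t\mu=\varepsilon\Delta P(\mu)+\nabla\cdot(\mu\nabla u).\tag{11}$$

**Step 4: recovering the density.** Adding (9) and (11), for almost every $t$ the field
$$j=2\varepsilon\nabla P(\mu)+\mu\nabla(u+v)$$
is divergence free, with $|j|^2/\mu\in L^1$. Fix such a time.

Let $y=u+v-R^{-1}(\mu)$, with $y=-\infty$ where $\mu=0$, and let $\xi$ be $y$ truncated at levels $\pm\ell$. Then $\xi\in H^1\cap L^\infty$. Its gradient vanishes where $\mu$ is very small or very large, and $j\cdot\nabla\xi=\mu|\nabla\xi|^2$.

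We claim that $\xi$ is an admissible test function. This is a known density property for weights with square root in $H^1$ [RZ], and here is a proof. Put $G=1+\sqrt\mu$, $\Pi_r=e^{-r\sqrt{-\Delta}}$ and $\xi_r=\Pi_r(G\xi)/\Pi_rG$. Since $G,G\xi\in H^1$,
$$(\Pi_rG)\nabla\xi_r=\nabla\Pi_r(G\xi)-\xi_r\nabla\Pi_rG\longrightarrow G\nabla\xi\quad\text{in }L^2 .$$
The Cheng–Yau estimate [CY] for positive harmonic functions on $N\times(0,\infty)$ gives $|\nabla\xi_r|\le C/r$, while $\|G-\Pi_rG\|_2\le Cr$. Thus $(G-\Pi_rG)\nabla\xi_r$ is bounded in $L^2$, and it tends to zero in $L^1$. Therefore $G\nabla\xi_r\rightharpoonup G\nabla\xi$ in $L^2$. As $j/G\in L^2$, the claim follows.

Hence $\int\mu|\nabla\xi|^2=0$, so $\xi$ is constant for every $\ell$. We conclude that
$$\mu=R\big(u+v+c(t)\big).$$
The mass constraint makes $c$ Hölder continuous. By weak continuity the identity holds at all times.

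**Step 5: regularity.** The coefficient $a=A(u+v+c)$ is now Hölder continuous. Lemma 4(b) and Schauder estimates, iterated in the space variables, show that $u,v$ are regular. The mass constraint then gives $c\in C^1$.

Subtracting (11) from (9) gives $\partial_t\mu=-\frac12\nabla\cdot(\mu\nabla(u-v))$. By (4), the right side equals $R'\,\partial_t(u+v)$. So $c$ is constant and can be absorbed into $u$. Finally, (10) says that $J(\mu)\le\inf J$. ∎

### 4.2 $\varepsilon\mathcal R_p$-interpolations solve Newton equation

**Theorem 8 (Smoothness and Li–Yau inequality).** *Let $N$ be closed and connected with $\mathrm{Ric}\ge0$, let $1-1/n<p<1$, and let $\varepsilon>0$. Any two probability measures on $N$ are joined by an $\varepsilon\mathcal R_p$-interpolation. Every such interpolation has a positive $C^\infty$ density on $(0,1)\times N$, solves (1), and satisfies (2).*

*On compact subintervals of $(0,1)$, the functions $\log\mu$ and $\nabla\Phi$ and all their derivatives are bounded independently of the endpoints.*

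*Proof.* Existence was recalled in Section 3.1. Let $\bar\mu$ be any interpolation, and put
$$\mathcal G(\mu)=\mathcal A(\mu)+\varepsilon\mathcal R_p(\mu_0)+\varepsilon\mathcal R_p(\mu_1).$$

**Step 1: approximation by regular paths.** If $m$ is smooth and positive, $t\mapsto\mathsf S_{\varepsilon t}m$ solves (4) with $v=V=0$. Proposition 6 therefore bounds $\log\mathsf S_rm$ in every $C^j$, for $0<r<\varepsilon$, independently of $m$. By contraction, these bounds extend to all probability measures.

The path $\mathsf S_r\bar\mu_t$ has $\mathcal G$-value at most $\mathcal G(\bar\mu)$. Extend it by constants outside $[0,1]$ and mollify it in time. The kinetic energy does not increase, by convexity. The other terms converge, by the uniform $C^j$ bounds. We obtain regular paths $m^k\to\bar\mu$, uniformly in $W_2$, with $\limsup\mathcal G(m^k)\le\mathcal G(\bar\mu)$.

**Step 2: selection of $\bar\mu$.** Choose $\lambda_k\to\infty$ so slowly that $\mathrm{Pen}(m^k)\to0$. Choose $\delta_k\to0$ so that the truncation is inactive on the range of $m^k$. Let $\mu^k$ be the minimizer given by Proposition 7. Then
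$$\limsup J_k(\mu^k)\le\mathcal G(\bar\mu).$$

By (6), the kinetic energies are bounded and the endpoints of $\mu^k$ converge to those of $\bar\mu$. Along a subsequence, $\mu^k$ converges uniformly in $W_2$ to a path $\mu$.

The potentials $2e^\Delta(\mu^k-\bar\mu)$ are bounded in every $C^j(N)$, independently of $\lambda_k$. By Proposition 6, $\mu^k,u^k,v^k$ converge locally uniformly on $(0,1)\times N$, together with their space derivatives, and the truncation is eventually inactive on compact time intervals. Lower semicontinuity, Fatou's lemma and (6) give
$$\mathcal G(\mu)+\int_0^1\|\mu_t-\bar\mu_t\|^2dt\le\mathcal G(\bar\mu).$$
Since $\bar\mu$ is a minimizer with the same endpoints, $\mu=\bar\mu$.

The limits $u,v$ therefore solve (4) with $V=0$ and $a=\kappa(u+v)$. The equations give smoothness in time, and the universal bounds pass to the limit.

**Step 3: the inequality.** Apply Lemma 5 on $[s,1-s]$, with $A(w)=\kappa w$, $g=\gamma=0$ and $\vartheta=(t-s)(1-s-t)$. Since $|\vartheta'|\le1$,
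$$\vartheta\max(\Delta u,\Delta v)\le(1/n-2\kappa)^{-1}.$$
Let $s\to0$. As $\max(\Delta u,\Delta v)=\frac12\Delta w+|\Delta\Phi|$, this is (2). ∎

## 5 Loss of smoothness

### 5.1 The porous medium range

When $p>1$, endpoints which vanish somewhere produce free boundaries, as the Barenblatt solution shows. The next theorem says that smooth positive endpoints do not help.

**Theorem 9 (Failure of the conjecture).** *Let $p>1$ and $N=\mathbf R/\mathbf Z$. For every sufficiently small $\varepsilon$ there is a smooth positive density $m$ such that no $\varepsilon\mathcal R_p$-interpolation from $m$ to itself is smooth and positive on $(0,1)\times N$.*

We take for $m$ a bump on a thin background. The bump spreads and then contracts. Heuristically, it draws in the nearby background and leaves the rest in place, which opens a gap.

*Proof.* By scaling, we may take $\varepsilon=1$ on a circle of length $L=\varepsilon^{-1/(p+1)}$, with Lebesgue measure. Suppose that the statement fails along a sequence $L_k\to\infty$. Identify the circles with $[-L_k/2,L_k/2)$, and put $T=1/2$.

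**Step 1: the data.** The strictly convex problem
$$E=\min\Big\{\frac12\int_0^T\big(\sigma'^2+c_p\sigma^{-2p}\big)dt:\ \sigma(0)=1\Big\}$$
has a unique solution $\bar\sigma$. It is concave with $\bar\sigma'(T)=0$, hence increasing.

Flattening $B_1$ near the edge of its support, choose smooth probability densities $\beta_k\to B_1$, supported in $\operatorname{supp}B_1$, with $I(\beta_k)\to I(B_1)$. Put $m_k=(1-\delta_k)\beta_k+\delta_k/L_k$. If $\delta_k$ is small enough, the second moment of $m_k$ tends to $1$, and the path
$$\frac{1-\delta_k}{\bar\sigma(t)}\,\beta_k\Big(\frac x{\bar\sigma(t)}\Big)+\frac{\delta_k}{L_k},\qquad0\le t\le T,$$
has action at most $E+o(1)$.

Let $\mu^k$ be a smooth positive interpolation from $m_k$ to itself. Any path on $[0,T]$ starting from $m_k$ can be reflected at time $T$. Therefore $\mu^k|_{[0,T]}$ minimizes the action with free final endpoint. Its action is at most $E+o(1)$, and varying the final endpoint shows that $\Phi_T$ is constant. Normalize it to zero.

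Put $\varphi=-u$, $\psi=-v$ and $\omega=\varphi+\psi=\frac{2p}{p-1}(\mu^k)^{p-1}$, omitting the index $k$. Lemma 1 gives
$$\partial_t\varphi=a\varphi_{xx}+\tfrac12\varphi_x^2,\qquad-\partial_t\psi=a\psi_{xx}+\tfrac12\psi_x^2,\qquad a=\frac{p-1}2\omega,$$
$$\varphi_T=\psi_T=\omega_T/2>0.\tag{12}$$
By the minimum principle, $\psi>0$ on $(0,T]$.

**Step 2: the limit path.** Let $\sigma_k(t)=W_2(\mu_t^k,\delta_0)$. Its derivative is bounded by the metric speed of $\mu^k$. Along a subsequence, $\sigma_k\to\sigma$ uniformly, and $\mu_t^k\to\mu_t$ weakly on $\mathbf R$, uniformly in $t$. The second moment of $\mu_t$ is at most $\sigma(t)^2$, and lower semicontinuity gives
$$\frac12\int_0^T\big(\sigma'^2+I(\mu_t)\big)dt\le E .$$
By Lemma 2, $\sigma=\bar\sigma$ and $\mu_t=B_{\bar\sigma(t)}$.

The convergence is in fact locally uniform on $[T/2,T]\times\mathbf R$. Indeed, integration by parts gives
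$$\frac d{dt}\int\psi_x^2\mu^k=2\int a\psi_{xx}^2\mu^k\ge0,\qquad\frac d{dt}\int\varphi_x^2\mu^k=-2\int a\varphi_{xx}^2\mu^k\le0 .$$
The two integrals agree at time $T$, and the action is $\frac14\iint(\varphi_x^2+\psi_x^2)\mu^k$. Both integrals are therefore bounded on $[T/2,T]$, and so is $I(\mu_t^k)$. This makes $(\mu^k_t)^{p-1/2}$ equicontinuous in $x$, which proves the assertion.

Let $\bar\omega,\bar a$ be the limits of $\omega,a$. For some $c,X>0$,
$$\bar\omega_T=2h_+,\quad h(x)=c(X^2-x^2),\qquad\bar\omega_t(x)=0\ \text{ for }|x|\ge X,\ t\le T .$$

**Step 3: $\psi$ is bounded below just outside the bump.** At $x=X$ we have $\bar a_Th''+\frac12h'^2>0$. Choose a smooth $g$ with
$$g<\bar a_Th''+\tfrac12h'^2\ \text{ on }[-2X,2X],\qquad g(X)>0 .$$
Fix $t_0<T$ close to $T$. For large $k$, the function $h+(T-t)g$ is a strict subsolution of the equation of $\psi$ on $[t_0,T]\times[-2X,2X]$. It is negative on the lateral boundary, and at most $\psi_T+o(1)$ at time $T$.

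By comparison, $\psi\ge h+(T-t)g-o(1)$ there. Hence there are $\ell,\gamma_0>0$, independent of $k$, such that $\gamma_0\le\ell^2/2$ and
$$\psi_{t_0}\ge2\gamma_0\quad\text{on }[X,X+2\ell].$$

**Step 4: $\varphi_T$ is negative somewhere.** On $[t_0,T]\times[X,X+2\ell]$, both $\omega$ and $a$ tend uniformly to zero. Since $\varphi=\omega-\psi$, we have $\varphi\le o(1)$ on this rectangle, and $\varphi\le-\gamma_0$ on its initial side.

The function
$$\zeta(t,x)=-\gamma_0+\frac{(x-X-\ell)^2}{2(1+t_0-t)}$$
solves $\partial_t\zeta=\frac12\zeta_x^2$. It is nonnegative on the lateral sides, and $a\zeta_{xx}=o(1)$. By comparison, $\varphi\le\zeta+o(1)$. In particular
$$\varphi(T,X+\ell)\le-\gamma_0+o(1),$$
which contradicts (12). ∎

**Remark 10 (Two consequences).** A velocity field which is Lipschitz in space, uniformly in time, preserves positivity. So the theorem excludes every minimizing pair $(\mu,\Phi)$ which is smooth on $[0,1]\times N$, positive or not.

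If $1<p\le3/2$, the theorem also holds on $(\mathbf R/\mathbf Z)\times N'$ for every closed $N'$, with the same data. Indeed $(r,\xi)\mapsto r^{2p-3}|\xi|^2$ is then convex. Averaging a smooth positive minimizer over $N'$ would give a path on the circle which is minimal against all the competitors used above.

### 5.2 Below the threshold

**Proposition 11 (Persistence of Dirac masses).** *Let $1/2<p<1-1/n$ and $x\in N$. The only $\varepsilon\mathcal R_p$-interpolation from $\delta_x$ to itself is the constant path.*

*Proof.* Choose $s$ with $1/p<s<\min(2,n(1-p)/p)$. If $\nu$ has absolutely continuous part $\varrho$, Hölder's inequality gives
$$\int\varrho^p\le\Big(\int d(x,\cdot)^s\varrho\Big)^p\Big(\int d(x,\cdot)^{-sp/(1-p)}\Big)^{1-p}\le C\,W_2(\nu,\delta_x)^{sp}.$$
Since $sp>1$ and $\mathcal R_p(\delta_x)=0$, the slope of $\mathcal R_p$ vanishes at $\delta_x$. The constant path has zero action, and any other path has positive kinetic energy. ∎

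### 5.3 Conclusion

- For $1-1/n<p<1$, the Newton equation of [GLR] holds classically along every interpolation. Otto's calculus along these paths is therefore justified at all intermediate times.
- Displacement convexity does not imply smoothness. The Rényi entropy is displacement convex on both sides of $p=1$, and the usual entropy is the last member of the family for which the conjecture holds.
- We have not treated the critical exponent $p=1-1/n$, exponents $p\le1/2$ in dimension $n\ge2$, negative curvature, uniqueness, or regularity up to $t=0,1$. For $p>3/2$, our counterexample is only one-dimensional.
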